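\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\F}{\mathbb F_3}
\newcommand{\M}{\mathcal M}
\newcommand{\up}[1]{{\uparrow}_{#1}}
\newcommand{\dn}[1]{{\downarrow}_{#1}}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1.}\ \ }
\newcommand{\prf}[1]{\par\medskip\noindent{\it #1:}\ \ }
\newcommand{\done}{\ $\square$\par}
\tikzset{ov/.style={preaction={draw=white,line width=4pt}}}

\begin{document}

\begin{center}
{\bf FIVE STRANDS ARE NECESSARY AND SUFFICIENT\\
TO GENERATE S-EQUIVALENCE OF KNOTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
Abstract: \ Naik and Stanford generated S-equivalence of knots by the
doubled-delta move, which involves six strands. We prove that a single
move on five strands is enough, and that no finite set of moves on four
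or fewer strands is. The obstruction is an alternating $4$-form on the
$3$-colorings of a knot.

\bigskip\bigskip

Knots in this note are oriented and tame, and are regarded up to isotopy
of $S^3$. They are {\it S-equivalent} when their Seifert matrices are
related by unimodular congruences and the usual enlargements and
reductions; see Kawauchi~[6]. If $M$ is a Seifert matrix for $K$, we call
the nullity of $M+M^T$ modulo $3$ the {\it rank} $r(K)$. It depends only
on the S-equivalence class, and a connected sum of $r$ trefoils has rank
$r$. The number of Fox $3$-colorings of $K$ is $3^{r(K)+1}$ (see
Przytycki~[12]), and $K$ is {\it tricolorable} if $r(K)>0$.

A {\it tangle on $n$ strands} consists of $n\ge1$ disjoint arcs properly
embedded in a ball. It is {\it rational} if it can be obtained from a
diagram with no crossings by repeatedly twisting two adjacent endpoints.
A {\it move on $n$ strands} is a pair $(T,T')$ of oriented $n$-strand
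tangles with the same oriented endpoints. To apply it, isotope a knot
until it meets the ball in one of the two tangles, and substitute the
other. We allow this whenever the result is again a knot. Given a set
$\M$ of moves, two knots are {\it $\M$-equivalent} if a sequence of such
substitutions connects them. We say that $\M$ {\it generates} this
relation.

Naik and Stanford~[10] proved that S-equivalence is generated by one move
on six strands, the doubled-delta move. They deduced that this move unties
exactly the knots with Alexander polynomial $1$. Their theorem was carried
over to knots in integral homology spheres by Garoufalidis and
Rozansky~[4], and Moussard~[8] proved a version for rational homology
spheres. Gee~[5] showed that two ordered links are related by
doubled-delta moves if and only if they are strongly S-equivalent, a
refinement of S-equivalence that keeps track of the components. These
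results enlarge the setting. Our purpose is to make the move itself as
small as possible.

The delta move of Matveev~[7] and Murakami and Nakanishi~[9] exchanges the
braids $P=\sigma_1\sigma_2^{-1}\sigma_1$ and
$P'=\sigma_2\sigma_1^{-1}\sigma_2$. Replacing each strand by a {\it band}
of two oppositely oriented parallel strands gives the doubled-delta move.
As observed in~[10], all such orientations yield the same move. Multiplying
both sides by fixed braids does not change a move either, since these braids
can be created together with their inverses. Multiplication by $P^{-1}$ on
the left and $P'^{-1}$ on the right gives the mirror image
$P^{-1}\leftrightarrow P'^{-1}$. A further multiplication on the right by
$\sigma_1\sigma_2\sigma_1$ gives the familiar clasp form
$$\sigma_1^{-1}\sigma_2^2\sigma_1\ \longleftrightarrow\
\sigma_1\sigma_2^2\sigma_1^{-1}.$$
Its double is drawn in Figure~1. The left band reaches across the middle
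band to clasp the right band, and the move changes the side on which the
middle band passes.

Number the strands from left to right, and join the top ends of strands $4$
and $5$ by an arc. We call the resulting move on five strands the
{\it capped move}. Both of its tangles are rational.

\begin{center}
\newcommand{\clasppic}{
 \draw (2.4,-1.3)--(2.4,0) (2.7,-1.3)--(2.7,0);
 \draw[ov,rounded corners=3pt]
   (0,-1.3)--(0,-.3)--(3.3,-.3)--(3.3,.3)--(0,.3)--(0,1.3);
 \draw[ov,rounded corners=3pt]
   (.3,-1.3)--(.3,-.6)--(3.6,-.6)--(3.6,.6)--(.3,.6)--(.3,1.3);
 \draw[ov] (2.4,0)--(2.4,1.3) (2.7,0)--(2.7,1.3);
 \draw[dashed] (1.5,1.3) arc (180:0:.45);
 \foreach \x/\n in {0/1,1.2/3,2.4/5}
   {\node at (\x,-1.55) {$\uparrow$}; \node at (\x,-2) {\scriptsize\n};}
 \foreach \x/\n in {.3/2,1.5/4,2.7/6}
   {\node at (\x,-1.55) {$\downarrow$}; \node at (\x,-2) {\scriptsize\n};}}
\begin{tikzpicture}[thick]
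 \clasppic
 \draw[ov] (1.2,-1.3)--(1.2,1.3) (1.5,-1.3)--(1.5,1.3);
 \node at (4.8,0) {$\longleftrightarrow$};
 \begin{scope}[xshift=6cm]
  \draw (1.2,-1.3)--(1.2,1.3) (1.5,-1.3)--(1.5,1.3);
  \clasppic
 \end{scope}
\end{tikzpicture}

\medskip
Figure 1. The doubled-delta move and, with the dashed arc, the capped move.
\end{center}

\stmt{Theorem A}
The capped move generates S-equivalence of knots. In fact, every
doubled-delta move is a composition of two capped moves. No finite set of
moves on at most four strands generates S-equivalence.
\medskip

So the least possible number of strands is exactly five. Some restriction
such as finiteness is unavoidable, because S-equivalence is generated by
the infinitely many one-strand moves that exchange S-equivalent knotted
arcs. The factorization into two capped moves is local, and therefore works
for links as well. With the results of [10] and [5] quoted above, it gives

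\stmt{Corollary B}
The knots that capped moves can untie are exactly those with Alexander
polynomial $1$. On ordered links, the capped move generates strong
S-equivalence.
\medskip

Moves on four strands fail by a wide margin, and they fail even if the only
thing we ask them to preserve is tricolorability.

\stmt{Theorem C}
Let $\M$ be a set of moves on at most four strands, none of which ever
changes whether a knot is tricolorable. Put $N_r=3^{\binom r4-r^2}$.

(a) If $\M$ is finite, then for all sufficiently large $r$, every
S-equivalence class of rank $r$ contains at least $N_r$ pairwise
$\M$-inequivalent knots.

(b) If all the tangles in $\M$ are rational, then, whether or not $\M$ is
finite, every S-equivalence class of rank $r\ge4$ contains at least
$\max(2,N_r)$ pairwise $\M$-inequivalent knots.
\medskip

For example, no finite set of moves on at most four strands generates the
relation of having the same Alexander module, the same Alexander
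polynomial, or the same determinant. Our obstruction vanishes in rank less
than $4$, and we do not know whether five strands are needed just to untie
the knots of Corollary~B.

Theorem~C is in the spirit of the work of D\k{a}bkowski and Przytycki~[2],
who used Burnside groups of exponent three to show that $3$-moves cannot
reduce the $2$-parallel of the Borromean rings to a trivial link. That link
is what one obtains by gluing together the two sides of the doubled-delta
move, and their calculation suggested the invariant below. We define it by
a sum over crossings. Related polynomial sums occur as quandle cocycle
invariants; see Nosaka~[11], where they are connected with Massey products.
The symplectic structure on boundary colorings that we use, and the
realization of its Lagrangians by tangles, are due to Dymara, Januszkiewicz
and Przytycki~[3].

By a {\it form} we mean an alternating $4$-linear form $\varphi$ on a
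finite-dimensional vector space $V$ over $\F$. Call it {\it $c$-degenerate}
if there are a vector $\alpha\ne0$ and a linear map $\lambda:V\to\F^c$ such
that $\varphi(\alpha,\beta,*,*)=0$ for all $\beta\in\ker\lambda$.

\stmt{Theorem D}
Each knot $K$ determines, up to isomorphism, a form $\varphi_K$ on a space
of dimension $r(K)$, with the following properties.

(a) For each move on at most four strands that preserves tricolorability,
there is an integer $c$ such that $\varphi_K\cong\varphi_{K'}$ whenever the
move takes $K$ to $K'$ and $\varphi_K$ is not $c$-degenerate. If both
tangles are rational, the condition on $\varphi_K$ may be omitted.

(b) In each S-equivalence class of rank $r$, every form on $\F^r$ occurs.

\prf{Proof of Theorem A}
A capped move is a special case of a doubled-delta move. By~[10], the first
assertion therefore follows from the second.

Call the part of the left band that reaches across Figure~1 the {\it arm}.
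Consider diagrams in which the middle band is replaced by any number of
vertical segments, each passing entirely over or entirely under the arm. We
list the segments from left to right as arrows, with a subscript $o$ for
over and $u$ for under. The doubled-delta move is then
$\up o\dn o\leftrightarrow\up u\dn u$.

Suppose that the last segment points down and is joined by a cap to the top
of strand~$5$. Choose any segment that points up and has the same subscript
as the last. Then one capped move switches these two subscripts. To see
this, raise all the other $o$-segments well over the plane of the diagram,
and lower all the other $u$-segments well under it. The diagram is
unchanged, since the segments cross neither each other nor the cap. A thin
box around the plane now meets the knot in exactly one side of the capped
move.

Start with $\up o\dn o$ and make two isotopies. First, take the part of
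strand~$5$ beyond the top of the clasp, and drag it to the left and then
down over the arm. This creates two new last segments $\up o\dn o$. They
are joined at the bottom, and the second is capped to strand~$5$. Next, put
a zigzag in strand~$4$, turning $\dn o$ into $\dn u\up u\dn o$, with the
first two segments joined at the bottom and the last two at the top. Place
all the turning points, other than the cap, outside the box. We have
\begin{align*}
\up o\,\dn o\ &=\ \up o\,(\dn u\up u\dn o)\,(\up o\dn o)\\
&\to\ \up u\,(\dn u\up u\dn o)\,(\up o\dn u)\\
&\to\ \up u\,(\dn u\up o\dn o)\,(\up o\dn o)\ =\ \up u\,\dn u .
\end{align*}
The first capped move uses the first and last segments, and the second uses
the third and last. In the final isotopy, the two pairs $\up o\dn o$ are
pulled back over the arm. This proves the second assertion.

A set of moves that generates S-equivalence preserves tricolorability.
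Since $N_r>1$ for $r\ge8$, the third assertion follows from
Theorem~C(a).\done

\prf{Proof of Theorem C}
There are $3^{\binom r4}$ forms on $\F^r$, and an isomorphism class contains
at most $|GL_r(\F)|\le\frac23\,3^{r^2}$ of them. For $r\ge4$ there are both
zero and nonzero forms. Part~(b) now follows from Theorem~D.

For (a), let $c$ be the largest of the integers that Theorem~D(a) assigns to
the moves in $\M$. If $\varphi_K$ is not $c$-degenerate, then by induction
every knot $\M$-equivalent to $K$ has a form isomorphic to $\varphi_K$.
There are fewer than $3^{(c+1)r}$ pairs $(\alpha,\lambda)$. Given one,
choose a basis that contains $\alpha$ and $r-c-1$ other vectors from
$\ker\lambda$. Degeneracy with respect to this pair forces
$\binom{r-c-1}3$ coefficients of the form to vanish. So the proportion of
forms that are $c$-degenerate is at most
$$3^{(c+1)r-\binom{r-c-1}3},$$
which is less than $\frac13$ for large $r$. The other forms then fall into
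at least $N_r$ isomorphism classes, and by Theorem~D(b) all of these occur
in the given S-equivalence class.\done

\prf{Proof of Theorem D}
We first construct the form. All calculations are in $\F$, and the
orientations of strands play no part in the construction. Link diagrams are
drawn on $S^2$, and tangle diagrams in a disk.

Number the four corners at each crossing counterclockwise, so that the
overstrand separates $1,2$ from $3,4$. For a function $F$ on the regions,
let $F_j$ be its value at corner $j$. A {\it coloring} is a function
$\alpha$ from the regions to $\F$ with
$\alpha_1+\alpha_4=\alpha_2+\alpha_3$ at each crossing. These are the usual
Dehn colorings. Adding the values on the two sides of each arc gives a Fox
coloring, and each Fox coloring arises in exactly three ways. The constant
Fox colorings come from the {\it trivial} colorings, which are constant on
the black regions and on the white regions of a checkerboard shading. Let
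$V(D)$ be the space of colorings of a diagram $D$ modulo the trivial ones.
For a diagram of a knot $K$, it has dimension $r(K)$.

The boundary circle of an $n$-strand tangle diagram $T$ is cut into $2n$
intervals, which we number clockwise. A function $F$ on the regions has
boundary values $\partial F\in\F^{2n}$. Set
$$\omega(a,b)=\sum_{i\bmod 2n}a_i(b_{i+1}-b_{i-1}).$$
This bilinear form is alternating. Its radical consists of the sequences of
period two, which are the boundary values of the trivial colorings. The
quotient $W$ by the radical is thus symplectic, of dimension $2n-2$. Write
$U(T)$ and $L(T)$ for the kernel and image of $\partial:V(T)\to W$. If $E$
is a tangle diagram in the complementary disk, then $V(T\cup E)$ consists of
the pairs in $V(T)\times V(E)$ with the same image in $W$. Hence
\begin{equation}
\dim V(T\cup E)=\dim U(T)+\dim U(E)+\dim\bigl(L(T)\cap L(E)\bigr).
\end{equation}

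At each crossing put
$$p(\alpha)=\alpha_1-\alpha_3=\alpha_2-\alpha_4,\qquad
u(\alpha)=\alpha_1+\alpha_3,\qquad v(\alpha)=\alpha_2+\alpha_4.$$
The other admissible numbering of the corners changes the sign of $p$ and
fixes $u$ and $v$. For any coloring $\alpha$ and any function $F$ on the
regions,
\begin{equation}
\sum_{\rm crossings}p(\alpha)\,(F_1-F_2-F_3+F_4)
+\omega(\partial F,\partial\alpha)=0,
\end{equation}
where the last term is absent for a link diagram. Indeed, walk around each
boundary circuit of a region $R$, keeping $R$ on the right, and record the
value of $\alpha$ on the other side of the strand. At a corner of $R$
numbered $j$, this value changes by $\alpha_{j+1}-\alpha_{j-1}$, which is
$p,-p,-p,p$ for $j=1,2,3,4$. Along the $i$th boundary interval it changes by
$(\partial\alpha)_{i+1}-(\partial\alpha)_{i-1}$. The changes add up to zero.
Multiplying by $F(R)$ and summing over $R$ gives~(2). When $F$ is itself a
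coloring, (2) says that $L(T)$ is isotropic. In particular,
$\dim L(T)\le n-1$.

For four colorings of any diagram, define
\begin{align*}
Q(\alpha,\beta;\gamma,\delta)&=\sum_{\rm crossings}
p(\alpha)p(\beta)\bigl(u(\gamma)u(\delta)-v(\gamma)v(\delta)\bigr),\\
\varphi(\alpha,\beta,\gamma,\delta)&=
Q(\alpha,\beta;\gamma,\delta)-Q(\alpha,\gamma;\beta,\delta).
\end{align*}
Both are multilinear, and $Q$ is symmetric in its first two arguments and in
its last two.

We claim that $\varphi$ is alternating for a link diagram. Let $F$ be the
pointwise product $\beta\gamma\delta$. A coloring takes the values
$(u\pm p)/2$ at corners $1$ and $3$, and $4=1$, so
$$F_1-F_3=p(\beta)u(\gamma)u(\delta)+u(\beta)p(\gamma)u(\delta)
+u(\beta)u(\gamma)p(\delta)+p(\beta)p(\gamma)p(\delta).$$
The same formula with $v$ in place of $u$ gives $F_2-F_4$. Thus (2) becomes
$$Q(\alpha,\beta;\gamma,\delta)+Q(\alpha,\gamma;\beta,\delta)
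+Q(\alpha,\delta;\beta,\gamma)=0.$$
Setting $\delta=\gamma$ and using $2=-1$, we get
\begin{equation}
Q(\alpha,\beta;\gamma,\gamma)=Q(\alpha,\gamma;\beta,\gamma).
\end{equation}
So $\varphi$ vanishes when $\gamma=\delta$, and by definition it vanishes
when $\beta=\gamma$. Renaming the arguments in (3) also gives
$$\varphi(\alpha,\alpha,\gamma,\delta)
=Q(\alpha,\alpha;\gamma,\delta)-Q(\gamma,\delta;\alpha,\alpha).$$
The left side is skew in $\gamma,\delta$ and the right side is symmetric, so
both are zero. This proves the claim. A trivial coloring has $p=0$
everywhere, so for a link diagram $D$ we obtain a form $\varphi_D$ on
$V(D)$.

Say that tangle diagrams $T$ and $T'$ {\it match} if $U(T)=U(T')=0$ and
$L(T)=L(T')$. Each coloring of $T$ then corresponds to a unique coloring of
$T'$ with the same boundary values, which identifies $V(T\cup E)$ with
$V(T'\cup E)$. Let $T^*$ be the reflection of $T$ in the boundary circle,
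with overstrands kept as overstrands. Reflection reorders the corners as
$2,1,4,3$. This fixes $p$ and exchanges $u$ with $v$, so it negates the
contribution of each crossing. Identify $V(T'\cup T^*)$ with $V(T)$, and let
$\rho:V(T\cup E)\to V(T)$ be restriction. The contributions of $E$ cancel,
and we find
\begin{equation}
\varphi_{T'\cup E}-\varphi_{T\cup E}=\rho^*\varphi_{T'\cup T^*}.
\end{equation}
If $n\le4$, then $\dim V(T)=\dim L(T)\le3$, and every alternating $4$-form on
$V(T)$ is zero. Therefore {\it exchanging matching tangles on at most four
strands does not change the form.} The two sides of a Reidemeister move
match, by the usual invariance of colorings. So the form is an invariant
$\varphi_K$ of the knot.

To prove (a), fix diagrams for the tangles of the move, and let $c$ be the
larger of $\dim V(T)$ and $\dim V(T')$. Suppose that $K=T\cup E_0$ and
$K'=T'\cup E_0$ are knots. If $U(T)\ne0$, take a nontrivial coloring
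$\alpha$ of $T$ with zero boundary values, and extend it by zero over $E_0$.
Any $\beta\in\ker\rho$ is represented by a coloring that vanishes on $T$.
Every term of $\varphi_K(\alpha,\beta,*,*)$ is then zero, so $\varphi_K$ is
$c$-degenerate. The hypothesis on $\varphi_K$ thus gives $U(T)=0$.

Rational tangles always have $U=0$. Indeed, a diagram with no crossings has
$n+1$ regions, all meeting the boundary, so $U=0$ and $L$ is Lagrangian.
When the two ends of the $i$th interval are twisted, each coloring extends
uniquely, and its boundary values change by
$$a\ \longmapsto\ a\pm(a_{i+1}-a_{i-1})\eta_i
=a\pm\omega(\eta_i,a)\eta_i,$$
where $\eta_i$ is the $i$th unit vector. This transvection is invertible, so
$U$ remains zero. It is now enough to show that $T$ and $T'$ match whenever
$U(T)=0$.

The vectors $\eta_1,\dots,\eta_{2n-2}$ form a basis of $W$ in which
consecutive vectors have product $\pm1$ and all other pairs have product
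$0$. The transvections along such a basis generate the symplectic group over
$\F$; see A'Campo~[1] or Wajnryb~[13]. This group is transitive on
Lagrangians, so every Lagrangian is $L(E)$ for some rational $E$. Three
equal twists at one interval leave $L(E)$ unchanged and transpose two
adjacent endpoints. We may therefore arrange that $E$ pairs its endpoints as
$E_0$ does. Then $T\cup E$ and $T'\cup E$ are oriented knots related by the
move, and both or neither are tricolorable.

Write $L=L(T)$. Any isotropic subspace $I$ with $I\cap L=0$ lies in a
Lagrangian with the same property. For if $\dim I<n-1$, then $I^\perp$ is
not contained in $I+L$, since otherwise $I^\perp=I+(L\cap I^\perp)$ would be
isotropic of dimension greater than $n-1$. So we may adjoin to $I$ a vector
of $I^\perp$ outside $I+L$, and continue.

Starting from $I=0$ and using (1), we obtain an $E$ with $r(T\cup E)=0$. Then
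$r(T'\cup E)=0$, and so $U(T')=0$. If some $w\in L(T')$ lay outside $L$,
starting from the line through $w$ would give an $E$ with
$r(T\cup E)=0<r(T'\cup E)$, which is impossible. Hence $L(T')\subset L(T)$.
By symmetry these spaces are equal, so $T$ and $T'$ match. This proves~(a).

For (b), let $D_+$ and $D_-$ be the two sides of the doubled-delta move in
its original triangular shape, shown in Figure~2. They are braids on six
strands, so the Fox colors at the top identify $V(D_+)$ with $\F^6$ modulo
constants. We check at the end of the paper that they match, and that the
form $\Psi=\varphi_{D_-\cup D_+^*}$ is not zero. Choose
$w_1,\dots,w_4\in\F^6$ with $\Psi(w_1,w_2,w_3,w_4)=1$.

Take a diagram of any knot $K$ in the given class, and identify its space
$V$ with the Fox colorings that vanish at a base point. The color of each
arc is then a linear functional on $V$. These functionals include $0$ and
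span the dual space. Given arcs of colors $x$ and $y$, pull a finger of the
first over the diagram, and push its tip under the second. This creates an
arc of color $-x-y$, and no existing color is lost. A set that contains $0$
and is closed under this operation is a subspace. So after finitely many
steps, every functional is the color of an arc.

Let $\mu_1,\dots,\mu_4$ be arbitrary functionals, and let
$\lambda_1,\dots,\lambda_6$ be the coordinates of the map
$\sum_j\mu_jw_j:V\to\F^6$. Pull fingers of colors
$\lambda_1,\dots,\lambda_6$ over the diagram and lay them side by side. The
two sides of a finger have the same color and opposite orientations. Keep
one side of each so as to get the pattern
${\uparrow}{\downarrow}{\uparrow}{\downarrow}{\uparrow}{\downarrow}$, and
slide the other six sides under them and out of the way. Insert $D_+$
followed by its inverse into the chosen segments, which does not change the
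knot. Then replace $D_+$ by $D_-$. By~[10] the new knot is S-equivalent to
$K$, and by (4) its form is
$$\varphi_K+\mu_1\wedge\mu_2\wedge\mu_3\wedge\mu_4 .$$
Every form is a sum of such products, so repeating the construction
proves~(b).\done

\begin{center}
\begin{tikzpicture}[thick]
 \foreach \a in {0,120,240}
  {\draw[rotate=\a] (-1.9,-.4)--(0,-.4) (-1.9,-.7)--(0,-.7);}
 \foreach \a/\n in {0/1,120/2,240/3}
  {\begin{scope}[rotate=\a]
    \draw[ov] (0,-.4)--(1.9,-.4) (0,-.7)--(1.9,-.7);
    \draw[->,thin] (1.8,-.55)--(2.2,-.55);
    \node at (2.45,-.55) {\small\n};
   \end{scope}}
 \node at (0,-2.8) {$D_+$};
 \begin{scope}[xshift=7cm]
  \foreach \a in {0,120,240}
   {\draw[rotate=\a] (0,.4)--(1.9,.4) (0,.7)--(1.9,.7);}
  \foreach \a/\n in {0/1,120/2,240/3}
   {\begin{scope}[rotate=\a]
     \draw[ov] (-1.9,.4)--(0,.4) (-1.9,.7)--(0,.7);
     \draw[->,thin] (1.8,.55)--(2.2,.55);
     \node at (2.45,.55) {\small\n};
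    \end{scope}}
  \node at (0,-2.8) {$D_-$};
 \end{scope}
\end{tikzpicture}

\medskip
Figure 2. The arrows serve only to name the two sides of each band.
\end{center}

\prf{Proof that $D_+$ and $D_-$ match and that $\Psi\ne0$}
Index the bands modulo $3$. Band $i+1$ passes under band $i$, crossing it
from right to left. Put $s_i=1$ on the left of band $i$ and $s_i=-1$ on its
right. In $D_\epsilon$, where $\epsilon=\pm1$, the central triangle has all
$s_i=\epsilon$, and bands $i$ and $i+1$ meet where $s_{i-1}=\epsilon$. Given
seven parameters $h,e_1,e_2,e_3,k_1,k_2,k_3$, assign to the regions the
values
$$\begin{array}{ll}
h+s_1e_1+s_2e_2+s_3e_3&\text{outside all the bands},\\
k_i-h+s_{i-1}e_{i-1}-s_{i+1}e_{i+1}\quad&\text{inside band $i$ only},\\
k_i-k_{i+1}+h&\text{inside bands $i$ and $i+1$}.
\end{array}$$
Consider the crossing of the edge on side $s$ of band $i$ with the edge on
side $t$ of band $i+1$. Write $x=e_i$, $y=e_{i+1}$ and $z=\epsilon e_{i-1}$.
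In cyclic order, its corners have the values
$$A=h+z+sx+ty,\qquad B=k_i-h+z-ty,$$
$$C=k_i-k_{i+1}+h,\qquad B'=k_{i+1}-h+sx-z.$$
The overstrand separates $A,B'$ from $B,C$, and $A+B=B'+C$. So we have
defined a coloring. Distinct parameters give distinct colorings, and a
coloring of a six-strand braid is determined by its seven values along the
top. Hence these are all the colorings, and $U(D_\epsilon)=0$. The boundary
values do not depend on $\epsilon$, so $D_+$ and $D_-$ match.

At the same crossing,
$$p=\pm(A-C)=\pm(k_{i+1}-k_i+z+sx+ty).$$
Turn the picture so that band $i$ heads east and band $i+1$ crosses it going
north. Then $A$ is the northeast or southwest corner, that is, corner $1$ or
$3$, exactly when $st=-1$. For a coloring with $h=k_1=k_2=k_3=0$, it follows
that
$$u^2-v^2=-st\bigl((A+C)^2-(B+B')^2\bigr)=-(sz-x)(tz-y).$$
Let $\alpha$ and $\beta$ be two such colorings, and put
$m_j=e_j(\alpha)e_{j+1}(\beta)e_{j+2}(\beta)$. Let $\delta$ be the coloring
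with $k_1=1$ and all other parameters zero. Its differences
$d_i=k_{i+1}-k_i$ are $d_1=-1$, $d_2=0$, $d_3=1$. The four crossings of
bands $i$ and $i+1$ contribute
$$-d_i\sum_{s,t=\pm1}(z+sx+ty)(\alpha)\cdot
\bigl(stz^2-szy-txz+xy\bigr)(\beta)
=\epsilon\,d_i\,(m_i+m_{i+1}-m_{i-1})$$
to $Q(\delta,\alpha;\beta,\beta)$. Summing over $i$, we find that on
$D_\epsilon$
$$Q(\delta,\alpha;\beta,\beta)=\epsilon\,(m_2-m_3).$$

Now let $\gamma_j$ be the coloring with $e_j=1$ and all other parameters
zero. Polarizing in $\beta$ gives $Q(\delta,\gamma_1;\gamma_2,\gamma_3)=0$
and $Q(\delta,\gamma_2;\gamma_1,\gamma_3)=\epsilon/2=-\epsilon$. The
crossings of $D_\epsilon$ therefore contribute $\epsilon$ to
$\varphi(\delta,\gamma_1,\gamma_2,\gamma_3)$, and
$$\Psi(\delta,\gamma_1,\gamma_2,\gamma_3)=(-1)-(+1)=1\ne0.\quad\square$$

\bigskip\noindent
{\bf References.}

\begin{itemize}
\item[{[1]}] N.~A'Campo.
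{\it Tresses, monodromie et le groupe symplectique.}
Commentarii Mathematici Helvetici 54 (1979), 318--327.

\item[{[2]}] M.K.~D\k{a}bkowski and J.H.~Przytycki.
{\it Burnside obstructions to the Montesinos--Nakanishi 3-move conjecture.}
Geometry and Topology 6 (2002), 355--360.

\item[{[3]}] J.~Dymara, T.~Januszkiewicz, and J.H.~Przytycki.
{\it Symplectic structure on colorings, Lagrangian tangles and Tits
buildings.}
Bulletin of the Polish Academy of Sciences, Mathematics 68 (2020), 169--194.

\item[{[4]}] S.~Garoufalidis and L.~Rozansky.
{\it The loop expansion of the Kontsevich integral, the null-move and
S-equivalence.}
Topology 43 (2004), 1183--1210.

\item[{[5]}] C.G.~Gee.
{\it Strong S-equivalence of ordered links.}
arXiv:math/0409440.

\item[{[6]}] A.~Kawauchi.
``A Survey of Knot Theory.'' Birkh\"auser, 1996.

\item[{[7]}] S.V.~Matveev.
{\it Generalized surgeries of three-dimensional manifolds and
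representations of homology spheres.}
Mathematical Notes 42 (1987), 651--656.

\item[{[8]}] D.~Moussard.
{\it Rational Blanchfield forms, S-equivalence, and null LP-surgeries.}
arXiv:1207.1954.

\item[{[9]}] H.~Murakami and Y.~Nakanishi.
{\it On a certain move generating link-homology.}
Mathematische Annalen 284 (1989), 75--89.

\item[{[10]}] S.~Naik and T.~Stanford.
{\it A move on diagrams that generates S-equivalence of knots.}
Journal of Knot Theory and its Ramifications 12 (2003), 717--724.
arXiv:math/9911005.

\item[{[11]}] T.~Nosaka.
{\it On third homologies of groups and of quandles via the
Dijkgraaf--Witten invariant and Inoue--Kabaya map.}
arXiv:1210.6540.

\item[{[12]}] J.H.~Przytycki.
{\it 3-coloring and other elementary invariants of knots.}
Banach Center Publications 42 (1998), 275--295.

\item[{[13]}] B.~Wajnryb.
{\it A braidlike presentation of $Sp(n,p)$.}
Israel Journal of Mathematics 76 (1991), 265--288.
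\end{itemize}

\end{document}
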